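\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Wu}{W_{\mathrm u}}
\newcommand{\Ws}{W_{\mathrm s}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title[Phase transitions for the McKean--Vlasov equation]{A short proof of the phase transition criteria for the McKean--Vlasov equation on the torus}
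\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the free energy of the McKean--Vlasov equation on the torus and give a short proof of the criteria of Carrillo, Gvalani, Pavliotis and Schlichting for its phase transition to be discontinuous or continuous. The proof works in every dimension, gives explicit constants, and uses no bifurcation theory. Its main step is to apply Pinsker's inequality to a density and the exponential of its own dominant Fourier modes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Synchronisation, opinion formation and the alignment of liquid crystals can all be modelled by diffusing particles that are coupled through an even pair potential $W$. On the torus $U=\R^d/L\Z^d$, with coupling strength $\kappa>0$ and inverse temperature $\beta>0$, the particles obey
\[
\mathrm dX^i_t=-\frac{\kappa}{N}\sum_{j=1}^N\nabla W(X^i_t-X^j_t)\dd t+\sqrt{2\beta^{-1}}\dd B^i_t,\qquad i=1,\dots,N .
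\]
For smooth $W$, their limit as $N\to\infty$ is described by the McKean--Vlasov equation (see \cite{Sz})
\begin{equation}\label{eq:mv}
\partial_t\varrho=\beta^{-1}\Delta\varrho+\kappa\nabla\cdot(\varrho\,\nabla W\star\varrho),
\end{equation}
which dissipates the free energy
\[
\cF_\kappa(\varrho)=\beta^{-1}\int\varrho\log\varrho\dd x+\frac\kappa2\iint W(x-y)\varrho(x)\varrho(y)\dd x\dd y .
\]
The entropy favours the uniform state $\varrho_\infty=L^{-d}$, whereas a negative Fourier mode of $W$ favours a modulated state. At some value $\kappa_c$ the minimisers leave $\varrho_\infty$, either continuously or by a jump. The problem is to tell from $W$ which of the two happens.

The link between negative modes and phase transitions goes back to Gates and Penrose \cite{GP}. Chayes and Panferov \cite{CP} developed the theory on the torus. They showed that a continuous transition can occur only where $\varrho_\infty$ loses linear stability, and they used resonant triples of modes to produce discontinuous ones. Carrillo, Gvalani, Pavliotis and Schlichting then proved the theorem that concerns us \cite[Theorem 1.3; in full, Theorems 5.11 and 5.19]{CGPS}: three nearly dominant modes in resonance force a discontinuous transition, and one sufficiently dominant mode forces a continuous one. The second assertion is the hard one. Its proof combines a monotonicity criterion for quotients of power series, a local bifurcation theorem, a Lyapunov--Schmidt reduction with an additional parameter, and several results of \cite{CP}.

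The resonance criterion has since been carried over to spheres \cite{SS}, and related on the circle to the direction of bifurcating branches \cite{BBR}. The closest work on continuity is that of Mun and Rosenzweig. They classified the potentials with two attractive modes $1$ and $2$ on the circle \cite{MR1}, and deduced a sharp criterion from the Lebedev--Milin inequality \cite{MR2}; see \cite{MR3} for spheres. Theorem 1.1 of \cite{MR2} gives a short route to continuity, with better constants than ours, when $d=1$ and every frequency of $W$ is a multiple of the dominant one. The theorem of \cite{CGPS} has neither restriction. We prove it in full by an elementary argument.

\subsection{Statement of main results}
Put $e_k(x)=e^{2\pi ik\cdot x/L}$ and $\hat W(k)=L^{-d}\int W e_{-k}\dd x$ for $k\in\Z^d$. We write $t^-=\max\{0,-t\}$ and $\N=\{0,1,\dots\}$. Our assumption is
\begin{equation}\label{ass}
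W\in L^2(U)\text{ is even and bounded below, and }\ \mu:=-\inf_{k\ne0}\hat W(k)>0 . \tag{\textbf A}
\end{equation}
The infimum is attained because $\hat W(k)\to0$. The point of critical stability is $\kappa_\sharp=1/(\beta\mu)$. Transition points are recalled in Definition~\ref{def:tp}.

\begin{thm}[Discontinuous and continuous phase transitions]\label{thm:main}
Under \eqref{ass}, the free energy has exactly one transition point $\kappa_c$, and $\kappa_c\le\kappa_\sharp$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $k^a,k^b,k^c\in\N^d\setminus\{0\}$ satisfy $k^a=k^b+k^c$, and that $\hat W\le-(1-\frac1{400})\mu$ at each of them. Then $\kappa_c<\kappa_\sharp$ and the transition is discontinuous.
\item Suppose that $q_1,\dots,q_n\in\Z^d$ are linearly independent and that
\[
\sigma:=\frac1\mu\sum_{k\notin\{0,\pm q_1,\dots,\pm q_n\}}\hat W(k)^-<\frac14 .
\]
Then $\kappa_c=\kappa_\sharp$ and the transition is continuous. Moreover, the minimisers $\varrho_\kappa$ satisfy $\|\varrho_\kappa-\varrho_\infty\|_1=O(\sqrt{\kappa-\kappa_\sharp})$ as $\kappa\downarrow\kappa_\sharp$.
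\end{enumerate}
\end{thm}

Remark~\ref{rem:delta} and Corollary~\ref{cor:alpha} recover Theorems 5.11 and 5.19 of \cite{CGPS} in their original form. The constants $1/400$ and $1/4$ are not optimised.

The difficulty in (b) is that, at $\kappa_\sharp$, the dominant modes cancel the entropy to second order. What remains, a quantity that we call $D$, has to compensate for all the other negative modes. In \cite[Lemma 5.16]{CGPS}, $D$ is estimated by testing the entropy against the exponential of the dominant mode. The resulting bound says nothing about the other modes, and this is why a bifurcation analysis is needed near $\varrho_\infty$. We use the same exponential, but keep the relative entropy that the test discards. Pinsker's inequality then shows that $\varrho$ is close to the exponential, whose other modes are quadratically small. The outcome is a single global estimate, $|\hat\varrho(k)|^2\le8D$ (Lemma~\ref{lem:key}).

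The decomposition of the entropy used here is classical; see \cite{Cs}. Pinsker's inequality is applied to Fourier coefficients on the discrete cube in \cite{HL}. The competitor in (a) is of the kind used in \cite{CP,CGPS}; our change is to work with three modes only and to replace a Taylor expansion by a pointwise inequality. The facts about minimisers and transition points in Section~\ref{S:min} and Proposition~\ref{prop:tp} are essentially those of \cite{CP}, and we prove them in the form that we need.

\subsection{Organisation of the paper}
Section~\ref{S:pre} fixes the normalisation and treats minimisers. Theorem~\ref{thm:main} is proved in Section~\ref{S:pt}. In Section~\ref{S:app} an example shows that the restriction on the dominant mode in \cite[Theorem 5.19]{CGPS} cannot be removed. Appendix~\ref{S:other}, which is not used elsewhere, gives the standard short arguments for the other two theorems in the introduction of \cite{CGPS}.

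\section{Preliminaries}\label{S:pre}

\subsection{Set up and notation}
Rescale $x$ by $L$, subtract from $W$ its mean, divide $W$ by $\mu$, and measure $\kappa$ in units of $\kappa_\sharp$. These operations change the free energy only by a positive factor and an additive constant, and they preserve $L^1$ distances between densities. Unless stated otherwise, we therefore assume
\begin{equation}\label{eq:norm}
L=\beta=\mu=\kappa_\sharp=1,\qquad \int W=0,\qquad W\ge-\Lambda\ \text{ for some }\Lambda>0 .
\end{equation}
A \emph{density} is a nonnegative function on $U$ with integral one, and minimisers are sought among densities. Now $\varrho_\infty=1$ and
\[
\cF_\kappa(\varrho)=\cH(\varrho)+\frac\kappa2\cE(\varrho),\qquad
\cH(\varrho)=\int\varrho\log\varrho,\qquad \cE(\varrho)=\int\varrho\,W\star\varrho .
\]
Both terms may equal $+\infty$, and $\cF_\kappa(1)=0$. For bounded $\varrho$, Parseval's identity gives
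\begin{equation}\label{eq:parseval}
\cE(\varrho)=\sum_{k\ne0}\hat W(k)|\hat\varrho(k)|^2\ge-\|\varrho-1\|_2^2 .
\end{equation}
We use Pinsker's inequality \cite[Lemma 2.5]{Ts}: if $\varrho$ and $g>0$ are densities, then
\begin{equation}\label{eq:pinsker}
\cH(\varrho|g):=\int\varrho\log\frac\varrho g\ge\frac12\|\varrho-g\|_1^2 .
\end{equation}

\subsection{Characterisation of the minimisers}\label{S:min}

\begin{lem}\label{lem:min}
For every $\kappa>0$, $\cF_\kappa$ has a minimiser. Every minimiser satisfies
\begin{equation}\label{eq:el}
0<\varrho\le e^{-\kappa W\star\varrho}\le e^{\kappa\Lambda}\quad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}
Since $\cE\ge-\Lambda$, a minimising sequence $\varrho_j$ has bounded entropy. It is therefore uniformly integrable, and a subsequence converges weakly in $L^1$ to a density $\varrho$. The entropy is convex and, by Fatou's lemma, lower semicontinuous in $L^1$, so $\cH(\varrho)\le\liminf\cH(\varrho_j)$. For $W_R=\min\{W,R\}$ we have $W_R\star\varrho_j\to W_R\star\varrho$ pointwise and boundedly. Egorov's theorem and uniform integrability give $\int\varrho_j\,W_R\star\varrho_j\to\int\varrho\,W_R\star\varrho$. Letting $R\to\infty$ yields $\cE(\varrho)\le\liminf\cE(\varrho_j)$. Thus $\varrho$ is a minimiser.

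Now let $\varrho$ be any minimiser, so that $\cH(\varrho)$ and $\cE(\varrho)$ are finite. Set $V=\kappa W\star\varrho$, $Z=\int e^{-V}$ and $g=e^{-V}/Z$. We have $V\ge-\kappa\Lambda$ and $\int V=0$, so $Z\ge1$ by Jensen's inequality, and $g$ satisfies the bounds in \eqref{eq:el}. As $\cH$ is convex and $\cE$ is quadratic,
\[
0\le\frac{\cF_\kappa(\varrho+s(g-\varrho))-\cF_\kappa(\varrho)}{s}
\le\cH(g)-\cH(\varrho)+\int V(g-\varrho)+O(s)=-\cH(\varrho|g)+O(s)
\]
as $s\downarrow0$. By \eqref{eq:pinsker}, $\varrho=g$.
\end{proof}

\begin{lem}\label{lem:gap}
If $\varrho\ne1$ minimises $\cF_\kappa$, then
\[
\log\frac1\kappa\le\kappa\,e^{\kappa\Lambda/2}\,\|W\|_2\,\|\varrho-1\|_1^{1/2}.
\]
\end{lem}

\begin{proof}
Let $M=\|\varrho\|_\infty\in[1,e^{\kappa\Lambda}]$. Taylor's formula gives $r\log r-r+1\ge(r-1)^2/(2M)$ on $[0,M]$. Together with \eqref{eq:parseval}, this shows that $0\ge\cF_\kappa(\varrho)\ge\frac12(M^{-1}-\kappa)\|\varrho-1\|_2^2$. Hence $1/\kappa\le M$. On the other hand, by \eqref{eq:el} and $|\varrho-1|\le M$,
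\[
\log M\le\kappa\|W\star(\varrho-1)\|_\infty\le\kappa\|W\|_2\|\varrho-1\|_2\le\kappa\|W\|_2\bigl(M\|\varrho-1\|_1\bigr)^{1/2}.\qedhere
\]
\end{proof}

\section{Phase transitions for the McKean--Vlasov equation}\label{S:pt}

We use the terminology of \cite{CP} and \cite[Definitions 5.1 and 5.4]{CGPS}.

\begin{defn}\label{def:tp}
A number $\kappa_c>0$ is a \emph{transition point} if $\varrho_\infty$ is the only minimiser of $\cF_\kappa$ for $\kappa<\kappa_c$, is a minimiser for $\kappa=\kappa_c$, and if for each $\kappa>\kappa_c$ some a.e.\ positive density other than $\varrho_\infty$ is a minimiser. It is \emph{continuous} if $\varrho_\infty$ is the only minimiser at $\kappa_c$ and every family of minimisers $\varrho_\kappa$ tends to $\varrho_\infty$ in $L^1$ as $\kappa\downarrow\kappa_c$. Otherwise it is \emph{discontinuous}.
\end{defn}

There is clearly at most one transition point. The next proposition identifies it and proves the first assertion of Theorem~\ref{thm:main}.

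\begin{prop}\label{prop:tp}
The number
\begin{equation}\label{eq:kc}
\kappa_c=\inf\Bigl\{\frac{2\cH(\varrho)}{-\cE(\varrho)}:\ \varrho\text{ is a density with }\cE(\varrho)<0\Bigr\}
\end{equation}
is a transition point, and $\kappa_c\le1$. If $\kappa_c<1$, the transition is discontinuous.
\end{prop}

\begin{proof}
Choose $k$ with $\hat W(k)=-1$. For $\varrho=1+s\cos(2\pi k\cdot x)$ we have $\cE=-s^2/2$ and $\cH=s^2/4+O(s^3)$. Letting $s\to0$ gives $\kappa_c\le1$.

By \eqref{eq:kc}, and because $\cH(\varrho)>0$ for $\varrho\ne1$, we have $\cF_\kappa(\varrho)>0$ whenever $\kappa<\kappa_c$ and $\varrho\ne1$. Likewise $\cF_{\kappa_c}\ge0$. For $\kappa>\kappa_c$ the minimum is negative, so any minimiser $\varrho_\kappa$ differs from $1$. It is positive by Lemma~\ref{lem:min}.

Apply Lemma~\ref{lem:gap} to $\varrho_\kappa$ and let $\kappa\downarrow\kappa_c$. Since $\|\varrho_\kappa-1\|_1\le2$, the inequality rules out $\kappa_c=0$, so $\kappa_c$ is a transition point. If $\kappa_c<1$, the same inequality gives $\liminf\|\varrho_\kappa-1\|_1>0$.
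\end{proof}

\subsection{Discontinuous transition points}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Let $A=\{\pm k^a,\pm k^b,\pm k^c\}$ and $u=\sum_{k\in A}e_k$, a real function with $|u|\le6$. The integral $\int u^3$ counts the ordered triples in $A$ with sum zero. The relation $k^a=k^b+k^c$ supplies $6$ of them if $k^b=k^c$, in which case $|A|=4$. Otherwise it supplies $12$, and $|A|=6$. Hence
\[
\int u=0,\qquad\int u^2=|A|,\qquad\int u^3\ge\tfrac32|A|,\qquad\int u^4\le36|A| .
\]
For $h>-1$, multiplying $\log(1+h)\le h-\frac{h^2}2+\frac{h^3}3$ by $1+h$ gives
\[
(1+h)\log(1+h)\le h+\frac{h^2}2-\frac{h^3}6+\frac{h^4}3 .
\]
For the density $\varrho=1+su$ with $s=1/100$, it follows that
\[
2\cH(\varrho)\le|A|s^2\Bigl(1-\frac s2+24s^2\Bigr)=0.9974\,|A|s^2,
\qquad -\cE(\varrho)\ge0.9975\,|A|s^2 .
\]
Thus $\kappa_c<1$ by \eqref{eq:kc}, and Proposition~\ref{prop:tp} applies.
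\end{proof}

\begin{rem}\label{rem:delta}
We translate this into the notation of \cite{CGPS}, without the normalisation \eqref{eq:norm}. There $W$ lies in $H^1$, is bounded below, and is even in each coordinate. Its cosine coefficients satisfy $\tilde W(k)/\Theta(k)=L^{d/2}\hat W(k)$ for $k\in\N^d$, where $\Theta(k)=2^{\ell/2}$ and $\ell$ is the number of nonzero entries of $k$. Theorem 5.11 of \cite{CGPS} assumes that $\tilde W/\Theta$ is within a sufficiently small $\delta_*$ of its minimum at three modes with $k^a=k^b+k^c$. Part (a) shows that
\[
\delta_*\le\frac1{400}\Bigl|\min_{k\ne0}\frac{\tilde W(k)}{\Theta(k)}\Bigr|
\]
is small enough. The bound has to scale with $W$, since multiplying $W$ by a positive constant does not change the type of the transition.
\end{rem}

\subsection{Continuous transition points}
Everything rests on the following inequality, whose proof comes after that of the theorem.

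\begin{lem}\label{lem:key}
Let $q_1,\dots,q_n\in\Z^d$ be linearly independent, and let $\varrho$ be a density of finite entropy. Set $S=\sum_j|\hat\varrho(q_j)|^2$ and $D=\cH(\varrho)-S$. Then
\[
S^2\le12nD\qquad\text{and}\qquad|\hat\varrho(k)|^2\le8D\quad\text{for all }k\notin\{0,\pm q_1,\dots,\pm q_n\}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Let $\varrho$ minimise $\cF_\kappa$. It is bounded by Lemma~\ref{lem:min}, so \eqref{eq:parseval} and Lemma~\ref{lem:key} give $\cE(\varrho)\ge-2S-8\sigma D$. Since $\cH(\varrho)=S+D$ and $\cF_\kappa(\varrho)\le0$, we obtain
\begin{equation}\label{eq:main}
(1-4\sigma\kappa)D\le(\kappa-1)S .
\end{equation}
At $\kappa=1$ this forces $D=0$. Then $S=0$, so $\cH(\varrho)=0$ and $\varrho=1$. Thus $1$ is the only minimiser of $\cF_1$, and $\kappa_c=1$ by Proposition~\ref{prop:tp}.

As $\kappa\downarrow1$, the factor $1-4\sigma\kappa$ tends to $1-4\sigma>0$. Combining \eqref{eq:main} with $S^2\le12nD$ gives $S=O(\kappa-1)$, and then $D=O((\kappa-1)^2)$. By \eqref{eq:pinsker}, $\|\varrho-1\|_1^2\le2(S+D)=O(\kappa-1)$.
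\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $a_j=\hat\varrho(q_j)$, so that $|a_j|\le1$, and put $Q=\sum_j|a_j|^4$. We compare $\varrho$ with the density
\[
g=\frac{e^p}{Z},\qquad p=\sum_j\bigl(a_je_{q_j}+\bar a_je_{-q_j}\bigr),\qquad Z=\int e^p .
\]
Since $\int\varrho\log g=2S-\log Z$, we have the identity
\begin{equation}\label{eq:split}
D=\cH(\varrho|g)+S-\log Z .
\end{equation}

Both $Z$ and $\hat g$ can be read off from the exponential series. For $|z|=1$, multiplying the series of $e^{az}$ and $e^{\bar a\bar z}$ gives $e^{az+\bar a\bar z}=\sum_{m\in\Z}c_m(a)z^m$, where $c_0(a)>0$ and
\[
|c_m(a)|=|a|^{|m|}\sum_{r\ge0}\frac{|a|^{2r}}{r!\,(r+|m|)!}\le\frac{|a|^{|m|}}{|m|!}\,c_0(a).
\]
Compare $c_0(a)$ with $e^{|a|^2}$ term by term, keeping the difference at $r=2$. For $|a|\le1$ we have $e^{|a|^2}\le3$, and so
\[
c_0(a)\le e^{|a|^2}-\frac{|a|^4}{4}\le e^{|a|^2}\Bigl(1-\frac{|a|^4}{12}\Bigr).
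\]
By linear independence, the frequencies $m_1q_1+\dots+m_nq_n$ with $m\in\Z^n$ are distinct. The coefficient of $e^p$ at such a frequency is therefore $\prod_jc_{m_j}(a_j)$, and all its other coefficients vanish. In particular $Z=\prod_jc_0(a_j)\le e^{S-Q/12}$. Now \eqref{eq:split} and \eqref{eq:pinsker} yield
\begin{equation}\label{eq:defect}
D\ge\frac12\|\varrho-g\|_1^2+\frac Q{12}.
\end{equation}
The first claim follows because $S^2\le nQ$.

Let $k\notin\{0,\pm q_1,\dots,\pm q_n\}$. Either $\hat g(k)=0$, or $k=\sum_jm_jq_j$ with $\sum_j|m_j|\ge2$ and
\[
|\hat g(k)|\le\prod_j\frac{|a_j|^{|m_j|}}{|m_j|!}.
\]
This product is at most $|a_i||a_j|$ if $m_i,m_j\ne0$ for some $i\ne j$. If only $m_i$ is nonzero, it is at most $|a_i|^2/2$. In every case $|\hat g(k)|^2\le Q/2$. By the Cauchy--Schwarz inequality and \eqref{eq:defect},
\[
|\hat\varrho(k)|^2\le\bigl(\|\varrho-g\|_1+|\hat g(k)|\bigr)^2
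\le(2+6)\Bigl(\frac{\|\varrho-g\|_1^2}{2}+\frac{|\hat g(k)|^2}{6}\Bigr)\le8D .\qedhere
\]
\end{proof}

We now recover \cite[Theorem 5.19]{CGPS}, without the normalisation \eqref{eq:norm}. Let $W$ satisfy \eqref{ass} and be even in each coordinate, and let $k^\sharp\in\N^d\setminus\{0\}$ satisfy $\hat W(k^\sharp)=-\mu$. Let $K$ be the set of vectors obtained from $k^\sharp$ by changing signs of entries. Write $W=\Ws+\Wu$, where $\Wu=-\sum_k\hat W(k)^-e_k$. Multiplying the negative modes outside $K$ by $\alpha\in[0,1]$ gives the $\alpha$-stabilised potential
\[
W_\alpha=\Ws+\alpha\Wu-(1-\alpha)\mu\sum_{k\in K}e_k .
\]

\begin{cor}\label{cor:alpha}
Assume that $\Ws$ is bounded below, that $\Wu\ge-\Lambda_{\mathrm u}$, and that $k^\sharp$ has at most two nonzero entries, that is, $\Theta(k^\sharp)\le2$. If $\alpha<\mu/(4\Lambda_{\mathrm u})$, then the free energy of $W_\alpha$ has a continuous transition point at $\kappa_c=\kappa_\sharp$.
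\end{cor}

\begin{proof}
The potential $W_\alpha$ satisfies \eqref{ass} with the same $\mu$. If $k^\sharp$ has one nonzero entry, then $K=\{\pm k^\sharp\}$. If it has two, then $K=\{\pm k^\sharp,\pm k'\}$, where $k'$ has one of them negated, and $k^\sharp,k'$ are linearly independent. Averaging $\Wu\ge-\Lambda_{\mathrm u}$ against the Fej\'er kernel gives
\[
\sum_k\hat W(k)^-\prod_{i=1}^d\max\Bigl\{0,1-\frac{|k_i|}{R}\Bigr\}\le\Lambda_{\mathrm u}\qquad(R=1,2,\dots).
\]
Letting $R\to\infty$, we get $\sum_k\hat W(k)^-\le\Lambda_{\mathrm u}$. Hence Theorem~\ref{thm:main}(b) applies to $W_\alpha$ with $\sigma\le\alpha\Lambda_{\mathrm u}/\mu<1/4$.
\end{proof}

For smooth $W$ in one dimension, the Fourier series converges absolutely, so the assumptions on $\Ws$, $\Wu$ and $k^\sharp$ hold automatically. This is \cite[Theorem 1.3(b)]{CGPS}.

\section{Applications}\label{S:app}

\subsection{The generalised Kuramoto model}
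For a potential consisting of a single product of cosines, the type of the transition can be determined in every dimension. Since $W_\alpha=W$ for these potentials, the result shows that the condition $\Theta(k^\sharp)\le2$ cannot be dropped from Corollary~\ref{cor:alpha}.

\begin{prop}
Let $W(x)=-\prod_{i=1}^d\cos(2\pi k_ix_i/L)$, where $k\in\N^d$ has $\ell\ge1$ nonzero entries. The transition is continuous if and only if $\ell\le2$.
\end{prop}

\begin{proof}
For $\ell\le2$, apply Corollary~\ref{cor:alpha} with $\alpha=0$. Let $\ell\ge3$ and normalise as in \eqref{eq:norm}. Then $\hat W=-1$ on the set $K$ of sign changes of $k$, and $\hat W=0$ elsewhere. The function $u=2^{\ell/2}\prod_i\cos(2\pi k_ix_i)$ has its frequencies in $K$ and has vanishing odd moments. Also $\int u^2=1$ and $\int u^4=(3/2)^\ell>3$.

Let $g=e^{su}/Z$, where $Z=\int e^{su}$, and let $m=\int gu$. Then $\cH(g)=sm-\log Z$, and $\cE(g)\le-m^2$ by the Cauchy--Schwarz inequality. For small $s\ne0$,
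\[
\cF_1(g)\le sm-\frac{m^2}2-\log Z\le\frac{s^2}2-\log Z=-\frac{(3/2)^\ell-3}{24}\,s^4+O(s^6)<0 .
\]
Hence $\kappa_c<1$, and the transition is discontinuous by Proposition~\ref{prop:tp}.
\end{proof}

\appendix
\section{Convergence to equilibrium and local bifurcations}\label{S:other}

For completeness we prove Theorems 1.1 and 1.2 of \cite{CGPS}. The methods are the standard ones, and we claim no novelty for them. As in those statements, $d=1$ and $W$ is smooth and even. We do not impose \eqref{eq:norm}.

\begin{prop}
Let $\varrho$ be a positive classical solution of \eqref{eq:mv} with unit mass.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\kappa\beta L\|W'\|_\infty<\pi$, then $\|\varrho-\varrho_\infty\|_2\to0$ exponentially.
\item If $\hat W(k)\ge0$ for all $k\ne0$, or if $\kappa\beta L^2\|W''\|_\infty<2\pi^2$, then $\cH(\varrho|\varrho_\infty)\to0$ exponentially.
\end{enumerate}
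\end{prop}

\begin{proof}
Put $h=\varrho-\varrho_\infty$. By Young's inequality, the function $\varrho\,W'\star\varrho=h\,W'\star\varrho+\varrho_\infty W'\star h$ has $L^2$ norm at most $2\|W'\|_\infty\|h\|_2$. Therefore
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|h\|_2^2\le-\beta^{-1}\|h'\|_2^2+2\kappa\|W'\|_\infty\|h\|_2\|h'\|_2 .
\]
Part (a) follows from the Poincar\'e inequality $\|h\|_2\le\frac L{2\pi}\|h'\|_2$ and Gronwall's lemma. For (b), we argue as in \cite{CGPS}:
\[
\frac{\mathrm d}{\mathrm dt}\cH(\varrho|\varrho_\infty)=-\beta^{-1}\int\frac{(\varrho')^2}{\varrho}+\kappa\int h\,W''\star h .
\]
The logarithmic Sobolev inequality on the circle \cite{EY} gives $\int(\varrho')^2/\varrho\ge4\pi^2L^{-2}\cH(\varrho|\varrho_\infty)$. The last integral is nonpositive if $\hat W(k)\ge0$ for all $k\neq0$. In general it is at most $\|W''\|_\infty\|h\|_1^2\le2\|W''\|_\infty\cH(\varrho|\varrho_\infty)$, by \eqref{eq:pinsker}. Gronwall's lemma again concludes the proof.
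\end{proof}

\begin{prop}
Let $k^*\ge1$ satisfy $\hat W(k^*)<0$ and $\hat W(k)\ne\hat W(k^*)$ for all other $k\ge1$. Then a curve of nonuniform stationary solutions of \eqref{eq:mv} bifurcates from $\varrho_\infty$ at $\kappa_*=-1/(\beta\hat W(k^*))$.
\end{prop}

\begin{proof}
We use the substitution of Crandall and Rabinowitz \cite{CR}. Let $X$ be the space of even $L^2$ functions of mean zero, and define $F:X\times\R\to X$ by
\[
F(h,\kappa)=\varrho_\infty+h-\frac{e^{-\beta\kappa W\star h}}{\int e^{-\beta\kappa W\star h}} .
\]
This map is smooth, because $h\mapsto W\star h$ is bounded from $L^2$ to $L^\infty$. Each zero gives a smooth positive stationary solution $\varrho_\infty+h$. The operator $D_hF(0,\kappa)$ multiplies $\cos(2\pi kx/L)$ by $1+\beta\kappa\hat W(k)$.

Let $w=\cos(2\pi k^*x/L)$. For $z\in X$ orthogonal to $w$, set $G(s,z,\kappa)=s^{-1}F(s(w+z),\kappa)$. Since $F(0,\kappa)=0$, the map $G$ extends smoothly to $s=0$, with value $D_hF(0,\kappa)(w+z)$. It vanishes at $(0,0,\kappa_*)$, where its derivative in $(z,\kappa)$ is
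\[
(z,\nu)\longmapsto D_hF(0,\kappa_*)z+\nu\beta\hat W(k^*)w .
\]
This is an isomorphism from $w^\perp\times\R$ onto $X$, because the multipliers with $k\ne k^*$ are nonzero and tend to $1$. The implicit function theorem gives a smooth curve $(z(s),\kappa(s))$ through $(0,\kappa_*)$ on which $G=0$. The required solutions are $\varrho_\infty+s(w+z(s))$ for small $s\ne0$.
\end{proof}

\end{document}
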